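\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kb}{\overline{\mathcal{K}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
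\numberwithin{equation}{section}

\begin{document}

\title[Coefficient rings for the local converse theorem]{Coefficient rings for the local converse theorem in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\QQ_p$ and let $\ell\neq p$. We prove a $GL(n)\times GL(\lfloor n/2\rfloor)$ local converse theorem for $\ell$-adic families over an arbitrary Noetherian base, with a necessary and sufficient condition on the coefficient ring of the twisting representations. We find all the bases for which twists in characteristic zero suffice, and the smallest field over which these twists can be taken. We also show that gamma factors and the central character generate each block of the integral Bernstein center.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field with residue field $\FF_q$, and let $G_n=GL_n(F)$. The local converse problem asks which twists $V'$, representations of smaller groups $G_t$, are needed to recover a generic representation $V$ of $G_n$ from its gamma factors $\gamma(V\times V',X,\psi)$. For complex representations, Henniart \cite{hen} showed that the twists with $t\leq n-1$ suffice, and Chai \cite{chai} and Jacquet--Liu \cite{JL} lowered the bound to $\lfloor n/2\rfloor$. Moss \cite{M16} constructed gamma factors for $\ell$-adic families, gave a converse theorem for them, and asked how small the coefficient ring of $V'$ can be made. In this paper we answer that question in the range $t\leq\lfloor n/2\rfloor$, for families over any Noetherian base.

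Let $k$ be an algebraically closed field of characteristic $\ell\neq p$, let $\Lambda=W(k)$ be its ring of Witt vectors, and let $\cK=\Frac(\Lambda)$. Tensor products are over $\Lambda$ unless marked otherwise, and $\cO$ denotes the ring of integers of a finite extension of $\cK$. By a family we mean a co-Whittaker $A[G_n]$-module (Definition \ref{cowhitt}), where $A$ is a Noetherian $\Lambda$-algebra. The integral Bernstein center $\cZ_n$ acts on a family $V$ through a homomorphism $f_V:\cZ_n\to A$, called its supercuspidal support. Knowing $f_V$ is equivalent to knowing the Whittaker space of $V$ \cite[Prop.~6.2]{M16}. If $V'$ is a family over a second ring $B$, then $\gamma(V\times V',X,\psi)$ is a rational function with coefficients in $A\otimes B$.

The main theorem of \cite{M16} assumes that $A$ is reduced, $\ell$-torsion free and of finite type. It uses the integral generic representations of $G_{n-1}$ over an unspecified finite extension of $\cK$. Liu and Moss \cite{LM} reached $t\leq\lfloor n/2\rfloor$ under the same hypotheses on $A$, with twists over an algebraically closed field. They also observed that the argument of \cite{M16} does not bound the extension. For irreducible generic representations over $k$ and their infinitesimal deformations, Moss \cite{M21} proved a converse theorem in which $B$ runs over all finite local $k$-algebras.

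The answer involves a finite list of rings. Let $f,s\geq1$ and $Q=q^f$. For a monic polynomial $P(T)$, let $P^{(Q)}$ be the monic polynomial whose roots are the $Q$-th powers of those of $P$. Consider the $\Lambda$-scheme of monic polynomials of degree $s$ with $P^{(Q)}=P$, and let $D_{f,s}$ be its local ring at the $k$-point $(T-1)^s$. These rings occur in work of Helm \cite{H20}. They are reduced, and finite free over $\Lambda$. For example, $D_{f,1}$ is the group ring of the Sylow $\ell$-subgroup of $\FF_Q^\times$. We call $(f,s)$ a \emph{cuspidal pair} if $s$ is the multiplicative order of $Q$ modulo $\ell^b$ for some $b\geq0$. A block of $\Rep_\Lambda(G_t)$ is \emph{cuspidal} if it contains an irreducible cuspidal representation in characteristic zero.

Throughout, $n\geq2$ and $m=\lfloor n/2\rfloor$, and $\ell^a$ is the largest power of $\ell$ dividing one of $q-1,\ q^2-1,\dots,\ q^m-1$.

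\begin{theorem}\label{main}
For Noetherian $\Lambda$-algebras $A$ and $B$, the following are equivalent.
\begin{enumerate}
\item For every cuspidal pair $(f,s)$ with $fs\leq m$, the map
$$(1\otimes\phi)_\phi:\ A\otimes D_{f,s}\longrightarrow\prod_{\phi}A\otimes B$$
is injective, where $\phi$ runs over the $\Lambda$-algebra homomorphisms $D_{f,s}\to B$.
\item For every $\cO$, two co-Whittaker $(A\otimes\cO)[G_n]$-modules $V_1$, $V_2$ have the same supercuspidal support whenever
$$\gamma(V_1\times V',X,\psi)=\gamma(V_2\times V',X,\psi)$$
for all co-Whittaker $B[G_t]$-modules $V'$, $1\leq t\leq m$, that lie in cuspidal blocks.
\item For every $\cO$ and every $n'$ with $2\leq n'\leq n$, the supercuspidal support of a co-Whittaker $(A\otimes\cO)[G_{n'}]$-module is determined by its gamma factors against all co-Whittaker $B[G_t]$-modules with $1\leq t\leq n'/2$.
\end{enumerate}
\end{theorem}

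In particular one finite ring works for every $A$. Let $B_m$ be the product of the $D_{f,s}$ over the cuspidal pairs with $fs\leq m$, and let $e_q$ be the order of $q$ modulo $\ell$.

\begin{corollary}\label{allA}
Let $A$ be any Noetherian $\Lambda$-algebra. The supercuspidal support of a co-Whittaker $A[G_n]$-module is determined by its gamma factors against co-Whittaker $B_m[G_t]$-modules with $t\leq m$, and one twist from each cuspidal block is enough.

An $\ell$-torsion free Noetherian $\Lambda$-algebra $B$ satisfies the conditions of Theorem \ref{main} for all $A$ if and only if each factor $D_{f,s}$ of $B_m$ embeds in $B$, as a $\Lambda$-algebra, with $\ell$-torsion free cokernel. When $m<e_q\ell$, this holds if and only if $\Lambda[g]/(g^{\ell^a}-1)$ embeds in $B$ in this way.
\end{corollary}

The restriction in the last sentence is needed. For $\ell=3$, $q=7$ and $n=6$ we have $\ell^a=9$, while $D_{1,3}$ has rank $12$.

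We next return to the twists used in \cite{M16} and \cite{LM}. Gamma factors against an integral representation over a finite extension $\cK'/\cK$ are formed with a lattice, and so have coefficients in $A\otimes\cO_{\cK'}$.

\begin{theorem}\label{charzero}
Let $A$ be a Noetherian $\Lambda$-algebra and let $\cK'/\cK$ be a finite extension.
\begin{enumerate}
\item Suppose that $|GL_m(\FF_q)|$ is not a zero divisor in $A$ and that $\mu_{\ell^a}\subset\cK'$. Then the supercuspidal support of a co-Whittaker $A[G_n]$-module is determined by its gamma factors against the absolutely irreducible cuspidal integral $\cK'$-representations of $G_1,\dots,G_m$. For any single $t$ with $m\leq t<n$, it is also determined by those against the absolutely irreducible generic integral $\cK'$-representations of $G_t$.
\item Suppose that $|GL_m(\FF_q)|$ is a zero divisor in $A$. Then there are two co-Whittaker $A[G_n]$-modules with different supercuspidal supports that have the same gamma factors against all absolutely irreducible generic integral representations of $G_1,\dots,G_{n-1}$, over all finite extensions of $\cK$.
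\item Suppose that $\mu_{\ell^a}\not\subset\cK'$. Then over the ring of integers of $\cK(\mu_{\ell^a})$ there are two co-Whittaker representations of $G_n$ with different supercuspidal supports that have the same gamma factors against all absolutely irreducible generic integral $\cK'$-representations of $G_1,\dots,G_m$.
\end{enumerate}
\end{theorem}

Thus the reducedness and finite type hypotheses of \cite{M16,LM} can always be dropped, and $\ell$-torsion is an obstruction exactly when $e_q\leq n/2$. The case $t=n-1$ of part (1) contains \cite[Thm.~1.1]{M16}, with an explicit field that does not depend on the block. Part (3) shows that $\cK(\mu_{\ell^a})$ is the smallest field that serves all blocks at once with twists of rank at most $m$. We do not determine the smallest field for an individual block.

Our last result strengthens the first assertion of Corollary \ref{allA}: gamma factors also detect the ring of definition of a family.

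\begin{theorem}\label{descent}
Let $A$ be a Noetherian $\Lambda$-algebra, let $V$ be a co-Whittaker $A[G_n]$-module, and let $A'\subset A$ be any $\Lambda$-subalgebra containing the values of the central character of $V$. Suppose that for every co-Whittaker $B_m[G_t]$-module $V'$ with $t\leq m$, the expansions of $\gamma(V\times V',X,\psi)$ at $X=0$ and $X=\infty$ have coefficients in $A'\otimes B_m$. Then $f_V(\cZ_n)\subset A'$.
\end{theorem}

For the universal family, this gives generators of each block of $\cZ_n$. A result of this kind was announced in \cite{M16}, and Helm and Moss \cite{HM} proved one after completion at a maximal ideal. The descent theorems of \cite{HM} and \cite{LM} use universal twists and require $A$ to be a finite $A'$-module.

We deduce the converse theorem from the descent theorem of Liu and Moss. Applied to the diagonal in $A\times A$, their theorem formally gives a converse theorem for any $A$ with twists over the whole Bernstein center. Our task is to replace these universal twists by small ones. This is done by a vanishing theorem (Theorem \ref{vanishing}), which takes the place of \cite[Thm.~6.4]{M16}. It says that an element of the center that is invisible to parabolic induction is detected by a subring $D_{f,s}$, even when it has torsion coefficients. Closely related statements on the saturation of the center under parabolic induction are due to Helm \cite[Thm.~13.7]{H16a}, \cite[\S3]{H20}.

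All the counterexamples come from the pairs $\pi\chi\times\pi\chi^{-1}$, with $\pi$ cuspidal and $\chi$ unramified, and from their reductions. Modulo $\ell$, the dependence of their gamma factors on $\chi$ is carried by the socle of $D_{f,s}\otimes k$, and this forces $B$ to contain all of $D_{f,s}$. The underlying loss of poles modulo $\ell$ is familiar from the work of Kurinczuk and Matringe \cite{KM}.

Sections \ref{notation}--\ref{gamma} collect what we need about the center and about gamma factors. The converse theorem is proved in \S\ref{conversesection}, the necessity of its hypotheses in \S\ref{necessity}, and Theorem \ref{descent} in \S\ref{descentsection}.

\section{Notation and Definitions}\label{notation}

Fix a uniformizer $\varpi$ of $F$ and an algebraic closure $\Kb$ of $\cK$. Finite extensions of $\cK$ are taken inside $\Kb$; they all have residue field $k$. Fix a nontrivial smooth character $\psi:F\to\Lambda^\times$. If $q$ is not a square in $\Lambda$, which happens only for $\ell=2$, we take $\psi$ of even level, so that the self-dual measure is defined over $\Lambda$. We view $\psi$ as a generic character of the upper unitriangular group $N_n$, and write $V^{(n)}$ for the $(N_n,\psi)$-coinvariants of a smooth $\Lambda[G_n]$-module $V$. This functor and the Jacquet functors are exact and commute with change of scalars.

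\begin{definition}[{\cite{H16b}, \cite[\S2]{HM}}]\label{cowhitt}
A smooth $A[G_n]$-module $V$ is co-Whittaker if it is admissible, $V^{(n)}$ is free of rank one over $A$, and $U^{(n)}\neq0$ for each nonzero quotient $U$ of $V$.
\end{definition}

Such a module is cyclic over $A[G_n]$ and has a central character $\omega_V$. Over a field its cosocle is absolutely irreducible and generic. An absolutely irreducible generic integral representation over a finite extension of $\cK$ contains a co-Whittaker lattice. See \cite[\S1, \S4]{M16} for these facts.

The center $\cZ_n$ of $\Rep_\Lambda(G_n)$ is the product of the centers $\cZ_\nu$ of its blocks $\nu$. We call $n$ the rank of $\nu$. Let $\fW_\nu$ be the summand of $\cInd_{N_n}^{G_n}\psi$ in the block $\nu$.

\begin{theorem}[Helm \cite{H16a,H16b}]\label{helm}
The ring $\cZ_\nu$ is reduced, flat and of finite type over $\Lambda$, and $\cZ_\nu\otimes\Kb$ is the center of a finite product of blocks of $\Rep_{\Kb}(G_n)$. For every Noetherian $\cZ_\nu$-algebra $A$, the $A[G_n]$-module $\fW_\nu\otimes_{\cZ_\nu}A$ is co-Whittaker. The ring $\cZ_n$ acts on any co-Whittaker $A[G_n]$-module $V$ through a homomorphism $f_V:\cZ_n\to A$.
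\end{theorem}

An \emph{$A$-point of rank $n$} is a $\Lambda$-algebra homomorphism $\cZ_n\to A$ that factors through finitely many blocks. For Noetherian $A$, these are exactly the supercuspidal supports of co-Whittaker $A[G_n]$-modules. The projection $u_\nu:\cZ_n\to\cZ_\nu$ is the universal point of $\nu$. A tensor product of rings $\cZ_\nu$, rings $\cO$ and (Laurent) polynomial rings is reduced, flat and of finite type over $\Lambda$. Identities in it may therefore be checked on $\Kb$-points, and we do so freely.

\section{The integral Bernstein center and the rings $D_{f,s}$}\label{center}

The following properties of $D_{f,s}$ are known (compare \cite{H20}). We include the short proof.

\begin{lemma}\label{D}
The ring $D_{f,s}$ is reduced and finite free over $\Lambda$, and the local ring $D_{f,s}\otimes k$ has one-dimensional socle. The $\Kb$-points of $D_{f,s}$ are the multisets of $s$ roots of unity of $\ell$-power order that are stable under $\zeta\mapsto\zeta^Q$. If $fs\leq m$, these roots of unity lie in $\mu_{\ell^a}$.
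\end{lemma}

\begin{proof}
Let $c_i$ and $c_i^{(Q)}$ be the elementary symmetric functions of $s$ variables and of their $Q$-th powers. The $c_i^{(Q)}$ are homogeneous of degree $Qi$, and $\ZZ[c_1,\dots,c_s]$ is finite over the subring they generate. Hence $\ZZ[c_1,\dots,c_s]/(c_i^{(Q)}-c_i)_i$ is finite over $\ZZ$, and so is a flat complete intersection. It is \'etale at $p$, because $c_i^{(Q)}\equiv c_i^Q$ modulo $p$, and is therefore generically \'etale. The ring $D_{f,s}$ is a direct factor of its base change to $\Lambda$. This proves the first sentence, since an Artin local complete intersection is Gorenstein. The second is the definition. For the third, an element of an orbit of length $j\leq s$ has order dividing $q^{fj}-1$.
\end{proof}

We call a $\Kb$-point of $D_{f,s}$ \emph{cuspidal} if it is a single orbit, without multiplicity. Such a point exists exactly when $(f,s)$ is a cuspidal pair. Let $D_{f,s}^{\cusp}$ be the ideal of elements that vanish at all the other $\Kb$-points. The polynomial $(T-1)^s$ defines a homomorphism $D_{f,s}\to\Lambda$. Consequently a homomorphism from $D_{f,s}$ to a direct factor of a $\Lambda$-algebra $B$ always lifts to $B$.

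We now recall the description of $\cZ_n$ in terms of the Weil group $W_F$. We twist the unitary local Langlands correspondence for $G_n$ by $|\cdot|^{(1-n)/2}$, so that it commutes with automorphisms of $\Kb$. It identifies the $\Kb$-points of rank $n$ with the $n$-dimensional semisimple smooth representations of $W_F$ over $\Kb$. Direct sum then corresponds to unnormalized parabolic induction of $V_1|\det|^{n_2}\boxtimes V_2$ from $G_{n_1}\times G_{n_2}$, which we denote $V_1\times V_2$.

Let $I'$ be the kernel of the $\ell$-adic tame character of the inertia group $I_F$. Let $\eta$ be an irreducible smooth $k$-representation of $I'$, and let $W_E$ be the stabilizer of its class. Put
$$f(\eta)=f(E/F),\qquad d(\eta)=[E:F]\dim\eta,\qquad Q=q^{f(\eta)}.$$
The representation $\eta$ lifts to $\Lambda$ and extends to $W_E$ (see \cite[\S2.4.4]{CHT} and \cite{H20}). We fix such an extension, again written $\eta$. The group $W_E/I'\cong\ZZ_\ell\rtimes\ZZ$ has topological generators $\sigma$ and $\Fr$ with $\Fr\,\sigma\,\Fr^{-1}=\sigma^Q$. By Clifford theory, the irreducible representations of $W_F$ over $k$ or $\Kb$ are the $\Ind_{W_E}^{W_F}(\eta\otimes M)$, with $M$ an irreducible representation of $W_E/I'$.

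Let $R_{f,s}$ be the coordinate ring of the $\Lambda$-scheme of pairs $(\Fr,\sigma)\in GL_s^2$ such that $\Fr\,\sigma\,\Fr^{-1}=\sigma^Q$ and the characteristic polynomial of $\sigma$ is a point of $\Spec D_{f,s}$. The group $GL_s$ acts by conjugation.

\begin{theorem}[Helm \cite{H20}, Helm--Moss {\cite[\S7]{HM}}]\label{LLIF}
The rings $R_{f,s}$ are flat over $\Lambda$. The blocks of rank $n$ are indexed by the formal sums $\nu=\sum s_\eta\eta$, over $W_F$-conjugacy classes of $\eta$, with $s_\eta\geq 0$ and $\sum s_\eta d(\eta)=n$. There is an isomorphism
$$\cZ_\nu\cong\bigotimes_\eta R_{f(\eta),s_\eta}^{GL_{s_\eta}}$$
under which a collection of pairs $(M_\eta)$ over $\Kb$ defines the $\Kb$-point $\bigoplus_\eta\Ind_{W_E}^{W_F}(\eta\otimes M_\eta^{\mathrm{ss}})$.
\end{theorem}

We record some consequences. The characteristic polynomial of $\Fr$ on $M_\eta$ has coefficients in $\cZ_\nu$, so it can be used to tell points apart. If $L$ is an algebraically closed field over $\Lambda$, every $L$-point of $\cZ_\nu$ comes from a collection of pairs over $L$ \cite[Thm.~3]{Se}, and it depends only on their semisimplifications. In an irreducible pair of dimension $s$ over $L$, the matrix $\sigma$ has distinct eigenvalues forming one orbit under $\zeta\mapsto\zeta^Q$, the matrix $\Fr$ permutes the eigenlines cyclically, and $\Fr^s$ is a scalar. The orbit and the scalar determine the pair. Hence the cuspidal blocks are the blocks $s\eta$ for which $(f(\eta),s)$ is a cuspidal pair.

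For an $A$-point $x$ and $c\in A^\times$, the unramified twist $x(c)$ is obtained by multiplying $\Fr$ on $M_\eta$ by $c^{-f(\eta)}$. On $\Kb$-points it is the twist by the unramified character that sends a geometric Frobenius to $c$. This action of $\mathbb{G}_m$ defines a $\ZZ$-grading on $\cZ_\nu$: an element $z$ has degree $j$ if its value at $x(c)$ is $c^j$ times its value at $x$. The central element $\varpi\in G_n$ defines a unit of degree $n$, which we also call $\varpi$.

Direct sum of pairs defines graded homomorphisms
$$\Delta_{\nu_1,\nu_2}:\cZ_{\nu_1+\nu_2}\longrightarrow\cZ_{\nu_1}\otimes\cZ_{\nu_2},$$
since invariants commute with flat base change. We thus have a direct sum $x_1\oplus x_2$ of $A$-points. We write $\mathbf 1^j$ for the $\Lambda$-point given by the trivial representation of $W_F$ of dimension $j$.

Let $\cZ_\nu^{\cusp}$ be the ideal of elements that vanish at every reducible $\Kb$-point. It is graded, $\cZ_\nu/\cZ_\nu^{\cusp}$ is $\ell$-torsion free, and $\cZ_\nu^{\cusp}=0$ unless $\nu$ is cuspidal.

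\begin{lemma}\label{retraction}
Let $\nu=s\eta$ be a cuspidal block, $f=f(\eta)$, and $D_\nu=D_{f,s}$. The map $D_\nu\to\cZ_\nu$ given by the characteristic polynomial of $\sigma$ has a $\Lambda$-algebra retraction $r_\nu:\cZ_\nu\to D_\nu$. If $Y=\det(\Fr)^{-1}$, a unit of degree $fs$, then
$$\cZ_\nu^{\cusp}=\bigoplus_{i\in\ZZ}D_\nu^{\cusp}\,Y^i.$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the companion matrix of the universal polynomial $P$ over the local ring $D_\nu$. Its reduction over $k$ is regular unipotent, and so is that of $\sigma^Q$, as $\ell\nmid Q$. By Nakayama's lemma $\sigma^Q$ has a cyclic vector. Its characteristic polynomial is $P$, so $\sigma^Q=\Fr\,\sigma\,\Fr^{-1}$ for some $\Fr\in GL_s(D_\nu)$. This pair defines $r_\nu$.

The $\Kb$-points of $\cZ_\nu$ above a noncuspidal point of $D_\nu$ are reducible. Those above a cuspidal point are irreducible, and form one orbit under unramified twisting, with stabilizer $\mu_{fs}$. Hence $D_\nu^{\cusp}=D_\nu\cap\cZ_\nu^{\cusp}$, and a nonzero homogeneous $z\in\cZ_\nu^{\cusp}$ has degree $ifs$ for some $i$. The function $zY^{-i}$ is constant on each fiber over $\Spec(D_\nu\otimes\Kb)$. It therefore equals $r_\nu(zY^{-i})\in D_\nu$.
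\end{proof}

The counterexamples will require blocks with prescribed invariants.

\begin{lemma}\label{existence}
If $f$ divides $d$, there is an $\eta$ with $f(\eta)=f$ and $d(\eta)=d$.
\end{lemma}

\begin{proof}
Take an irreducible $\Kb$-representation of $W_F$ with finite image, dimension $d/f$ and Swan conductor $1$ \cite{BH}, and let $\rho_0$ be its reduction. All its breaks equal $f/d$. Swan conductors are integers, so $\rho_0|_{I_F}$ is irreducible.

Let $F'/F$ be unramified of degree $f$. Choose a character $\chi:F'^\times\to k^\times$, trivial on $1+\varpi^3\cO_{F'}$, whose $f$ Galois conjugates are distinct on $(1+\varpi^2\cO_{F'})/(1+\varpi^3\cO_{F'})\cong\FF_{q^f}$. Put $\rho=\Ind_{W_{F'}}^{W_F}(\rho_0\otimes\chi)$. Since $\rho_0$ is trivial on the ramification group $I_F^2$, the restriction $\rho|_{I_F}$ is a sum of $f$ distinct irreducible representations, permuted transitively by $W_F$. So $\rho$ is irreducible of dimension $d$. Write $\rho=\Ind_{W_E}^{W_F}(\eta\otimes M)$. Over $k$ the irreducible representation $M$ is a character. Thus $\dim\rho=d(\eta)$, and $\rho|_{I_F}$ has length $f(\eta)$.
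\end{proof}

\section{Gamma factors and their properties}\label{gamma}

For a ring $R$, let $S\subset R[X^{\pm1}]$ be the set of Laurent polynomials whose two extreme coefficients are units. An element of $S^{-1}R[X^{\pm1}]$ has expansions at $0$ and at $\infty$, and either one determines it.

Let $V$ and $V'$ be co-Whittaker over $A[G_n]$ and $B[G_t]$, with $t<n$. By \cite[\S5]{M16}, $\gamma(V\times V',X,\psi)$ is a unit of $S^{-1}(A\otimes B)[X^{\pm1}]$, and is the image under $f_V\otimes f_{V'}$ of the gamma factor of the universal modules. At $\Kb$-points it is the factor of \cite{JPSS}, with $X=q^{-s+(n-t)/2}$.

For a semisimple $\Kb$-representation $\rho$ of $W_F$, let $\gamma(\rho,X)$ be the Deligne--Langlands gamma factor \cite{De} in the variable $X=q^{-s}$. It is multiplicative in $\rho$, satisfies $\gamma(\rho(c),X)=\gamma(\rho,cX)$, and has the form
\begin{equation}\label{shape}
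\gamma(\rho,X)=\epsilon(\rho)\,X^{\kappa(\rho)}\prod_\beta\frac{1-\beta X}{1-q\beta X}.
\end{equation}
Here $\epsilon(\rho)\in\Kb^\times$, and $\beta$ runs over the eigenvalues of geometric Frobenius on $\rho^{I_F}$. The integer $\kappa(\rho)$ depends only on $\psi$ and on the dimension and Swan conductor of $\rho$.

\begin{proposition}\label{Gamma}
To an $A$-point $x$ and a $B$-point $y$, of any ranks, one can attach a unit $\Gamma(x,y)=\Gamma(x,y,X)$ of $S^{-1}(A\otimes B)[X^{\pm1}]$, compatibly with base change, such that:
\begin{enumerate}
\item $\Gamma(f_V,f_{V'},X)=\gamma(V\times V',q^{n-1}X,\psi)$ for $V$, $V'$ as above.
\item $\Gamma(\rho,\rho',X)=\gamma(\rho\otimes\rho',X)$ at $\Kb$-points.
\item $\Gamma$ turns direct sums in either variable into products, and
$$\Gamma(x(c),y(c'),X)=\Gamma(x,y,(c\otimes c')X).$$
\item If $x$ and $y$ each lie in one block, there is an integer $\kappa$ such that the two expansions of $\Gamma(x,y)$ lie in $X^\kappa(A\otimes B)[[X]]$ and $X^\kappa(A\otimes B)[[X^{-1}]]$.
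\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat universal points. Let $y$ have rank $t$. If $x$ has rank greater than $t$, take (1) as the definition. Then (2) is the preservation of gamma factors of pairs by the local Langlands correspondence \cite{HT}. Otherwise put $\Gamma(x,y)=\Gamma(x\oplus\mathbf 1^{t+1},y)/\Gamma(\mathbf 1^{t+1},y)$, which again satisfies (2). Properties (3) and (4) may be checked on $\Kb$-points. For (4) we use \eqref{shape}, noting that the restriction of $\rho\otimes\rho'$ to wild inertia depends only on the two blocks.
\end{proof}

By (3), the coefficient of $X^j$ in $\Gamma(x,u_\nu)$ is homogeneous of degree $j$ for the grading of $A\otimes\cZ_\nu$ induced by that of $\cZ_\nu$. Here and below, coefficients refer to the expansion at $0$ unless we say otherwise.

We will use two results of Liu and Moss.

\begin{theorem}[{\cite[\S3 and Thm.~1.2]{LM}}]\label{LMthm}
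Let $A$ be a Noetherian $\Lambda$-algebra and $V$ a co-Whittaker $A[G_n]$-module.
\begin{enumerate}
\item Let $\chi:F^\times\to\Lambda^\times$ have sufficiently large conductor $h$, and let $c_\chi\in F^\times$ satisfy $\chi(1+v)=\psi(c_\chi v)$ for $v\in\varpi^{\lfloor h/2\rfloor+1}\cO_F$. Then $\gamma(V\times\chi,X,\psi)$ is the product of $\omega_V(c_\chi)^{-1}$ and a unit that depends only on $\chi$, $\psi$ and $n$.
\item Let $A'\subset A$ be a $\Lambda$-subalgebra that contains the values of $\omega_V$ and over which $A$ is a finite module. Suppose $\gamma(V\times\fW_\nu,X,\psi)$ has coefficients in $A'\otimes\cZ_\nu$ for all blocks $\nu$ of rank at most $m$. Then $f_V(\cZ_n)\subset A'$.
\end{enumerate}
\end{theorem}

Under the finiteness hypothesis in (2) the choice of expansion is immaterial \cite[Cor.~4.2]{HM}. In (1), every element of $F^\times$ of sufficiently negative valuation occurs as some $c_\chi$, because $\Lambda$ contains all $p$-power roots of unity. These elements generate $F^\times$.

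\section{A Converse Theorem for $GL(n)\times GL(\lfloor n/2\rfloor)$}\label{conversesection}

The positive parts of Theorems \ref{main} and \ref{charzero} both follow from the next statement.

\begin{theorem}\label{converse}
Let $A$ be a Noetherian $\Lambda$-algebra. For each cuspidal block $\nu$ of rank at most $m$, let $\Phi_\nu$ be a set of $\Lambda$-algebra homomorphisms $\phi:D_\nu\to B_\phi$ such that
$$A\otimes D_\nu^{\cusp}\longrightarrow\prod_{\phi\in\Phi_\nu}A\otimes B_\phi$$
is injective. If two $A$-points $x_1$, $x_2$ of rank $n$ satisfy $\Gamma(x_1,\phi\circ r_\nu)=\Gamma(x_2,\phi\circ r_\nu)$ for all such $\nu$ and all $\phi\in\Phi_\nu$, then $x_1=x_2$.
\end{theorem}

Since $D_\nu/D_\nu^{\cusp}$ is free over $\Lambda$, the choice $\Phi_\nu=\{\mathrm{id}\}$ is allowed for every $A$.

\subsection{Proof of the converse theorem}

Let $M$ be a $\Lambda$-module. We say that $z\in M\otimes\cZ_\nu$ \emph{vanishes on induced points} if $(1\otimes\Delta_{\nu_1,\nu_2})(z)=0$ whenever $\nu=\nu_1+\nu_2$ with $\nu_1,\nu_2\neq0$. The following theorem is proved in \S\ref{vanishingproof}.

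\begin{theorem}\label{vanishing}
Let $M$ be any $\Lambda$-module, and let $z\in M\otimes\cZ_\nu$ be a nonzero homogeneous element that vanishes on induced points. Then $\nu$ is cuspidal, and there is a $y\in\cZ_\nu$ such that $yz$ is a nonzero element of $M\otimes D_\nu^{\cusp}$.
\end{theorem}

It lets us pass from small twists to universal ones. We do this in a form that will also serve for descent.

\begin{proposition}\label{reduction}
Let $x$ be an $A$-point, let $A'\subset A$ be a $\Lambda$-subalgebra, and put $M=A/A'$. For each cuspidal block $\nu$ of rank at most $m$, let $\Phi_\nu$ be a set of homomorphisms $\phi:D_\nu\to B_\phi$ such that $M\otimes D_\nu^{\cusp}\to\prod_\phi M\otimes B_\phi$ is injective. Suppose that all coefficients of each $\Gamma(x,\phi\circ r_\nu)$ map to zero in $M\otimes B_\phi$. Then $\Gamma(x,u_\nu)$ has coefficients in $A'\otimes\cZ_\nu$ for every block $\nu$ of rank at most $m$.
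\end{proposition}

\begin{proof}
We use induction on the rank of $\nu$. Let $z\in M\otimes\cZ_\nu$ be the image of a coefficient of $\Gamma(x,u_\nu)$. It is homogeneous. For $\nu=\nu_1+\nu_2$ with $\nu_i\neq0$, Proposition \ref{Gamma}(3) gives
$$(1\otimes\Delta_{\nu_1,\nu_2})\Gamma(x,u_\nu)=\Gamma(x,u_{\nu_1})\,\Gamma(x,u_{\nu_2}).$$
By induction the right side has coefficients in $A'\otimes\cZ_{\nu_1}\otimes\cZ_{\nu_2}$. So $z$ vanishes on induced points; in rank one this condition is empty. If $z\neq0$, Theorem \ref{vanishing} shows that $\nu$ is cuspidal and gives $y$ with $0\neq yz\in M\otimes D_\nu^{\cusp}$. But $r_\nu$ is the identity on $D_\nu$, so for all $\phi\in\Phi_\nu$,
$$(1\otimes\phi)(yz)=\phi(r_\nu(y))\cdot\big(1\otimes(\phi\circ r_\nu)\big)(z)=0.$$
This contradicts the injectivity hypothesis. Hence $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Apply Proposition \ref{reduction} to the point $(x_1,x_2)$ over $A\times A$ and to the diagonal subalgebra, for which $M\cong A$. We obtain $\Gamma(x_1,u_\nu)=\Gamma(x_2,u_\nu)$ for all $\nu$ of rank at most $m$. Specializing to characters and using Theorem \ref{LMthm}(1), we see that $x_1$ and $x_2$ have the same central character. Since $A\times A$ is finite over the diagonal, Theorem \ref{LMthm}(2) shows that $(x_1,x_2)$ takes values in the diagonal.
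\end{proof}

\begin{proof}[Proof that (1) implies (2) and (3) in Theorem \ref{main}]
Condition (1) passes from $A$ to $A\otimes\cO$, since $\cO$ is finite free over $\Lambda$. It also passes from $n$ to any $n'\leq n$. A cuspidal block $s\eta$ of rank at most $m$ has $f(\eta)s\leq d(\eta)s\leq m$. We may therefore apply Theorem \ref{converse} with $\Phi_\nu$ the set of all homomorphisms $D_\nu\to B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charzero}(1)]
Let $\nu$ be a cuspidal block of rank at most $m$. By Lemma \ref{D}, the $\Kb$-points of $D_\nu$ take values in $\cO'=\cO_{\cK'}$. Let $\Phi_\nu$ be the finite set of cuspidal ones. Then $D_\nu^{\cusp}\to\prod_{\Phi_\nu}\cO'$ is injective. By hypothesis, either $A$ is flat over $\Lambda$, or $\ell\nmid|GL_m(\FF_q)|$, in which case $D_\nu=\Lambda$. In both cases the map remains injective after tensoring with $A$. Each point $\phi\circ r_\nu$ is irreducible over $\Kb$. So the cosocle of $\fW_\nu\otimes_{\cZ_\nu,\phi\circ r_\nu}\cK'$ is an absolutely irreducible cuspidal integral representation with this support. The first assertion now follows from Theorem \ref{converse}.

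For the second, suppose that $V_1$ and $V_2$ have the same gamma factors against the generic twists of rank $t$. Put $\omega=\omega_{V_1}/\omega_{V_2}$ and $\lambda(y)=\Gamma(f_{V_1},y)/\Gamma(f_{V_2},y)$, so that $\lambda$ is multiplicative in $y$. If $\chi_1,\dots,\chi_t$ are $\Lambda$-valued characters with distinct large conductors, then $\chi_1\times\dots\times\chi_t$ is absolutely irreducible, generic and integral over $\cK'$. Theorem \ref{LMthm}(1) gives $\omega(c_{\chi_1}\cdots c_{\chi_t})=1$. Hence $\omega=1$, and $\lambda(\chi)=1$ for all $\chi$ of large conductor. Now let $\tau$ be a cuspidal twist of rank $t'\leq m$. For $\chi_i$ of distinct large conductors, $\tau\times\chi_1\times\dots\times\chi_{t-t'}$ is one of our twists of rank $t$. So $\lambda(\tau)=1$, and the first assertion applies.
\end{proof}

\subsection{Proof of the vanishing theorem}\label{vanishingproof}

Let $t$ be the rank of $\nu$, and abbreviate $\cZ=\cZ_\nu$ and $G=G_t$. As $\cZ/\cZ^{\cusp}$ is flat, $M\otimes\cZ^{\cusp}$ is a submodule of $M\otimes\cZ$. We will find a homogeneous $y\in\cZ$ with
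\begin{equation}\label{goal}
0\neq yz\in M\otimes\cZ^{\cusp}.
\end{equation}
This forces $\nu$ to be cuspidal. By Lemma \ref{retraction}, multiplying $y$ by a power of $Y$ then gives Theorem \ref{vanishing}.

The essential case is $M=k$, which we treat first. Put
$$\cR=\cZ/(\ell,\varpi-1),\qquad U=\fW_\nu\otimes_\cZ\cR,\qquad C=\cZ^{\cusp}\otimes_\cZ\cR.$$
Since $\varpi$ is a unit of degree $t$, the ring $\cR$ is $\ZZ/t\ZZ$-graded, and each graded piece of $\cZ\otimes k$ maps isomorphically onto the corresponding piece of $\cR$. In particular $z\cR\neq0$. The element $\varpi-1$ acts injectively on the $\ZZ$-graded module $(\cZ/\cZ^{\cusp})\otimes k$, so $C$ is a graded ideal of $\cR$. It is finite dimensional over $k$ by Lemma \ref{retraction}. The $\cR[G]$-module $U$ is co-Whittaker, and we fix an identification $U^{(t)}=\cR$.

The linear form in the next proof is modeled on the form $\theta_{e,n}$ of \cite[\S3]{HM}.

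\begin{lemma}\label{socle}
For a maximal ideal $\fm$ of $\cR$, the space $\cR[\fm]$ of elements killed by $\fm$ has dimension at most one over $k$.
\end{lemma}

\begin{proof}
Summation over $\varpi^\ZZ$ identifies $U$ with a direct summand of the space of $k$-valued functions $\cInd_{\varpi^\ZZ N_t}^G\psi$. Evaluation at the identity induces a $k$-linear form $\theta$ on $U^{(t)}=\cR$. Suppose $w\in\cR[\fm]$ and $\theta(w)=0$. Then $\theta$ vanishes on $w\cR=kw$, so every function in $wU$ vanishes at the identity. As $wU$ is $G$-stable, it is zero. Thus $w\cR=(wU)^{(t)}=0$. So $\theta$ is injective on $\cR[\fm]$.
\end{proof}

\begin{lemma}\label{support}
Every maximal ideal $\fm$ in the support of $z\cR$ is in the support of $C$.
\end{lemma}

\begin{proof}
Let $t=t_1+t_2$ with $t_i>0$. Let $J$ be the twist of the Jacquet functor to $G_{t_1}\times G_{t_2}$ that is left adjoint to the induction functor of \S\ref{center}. Then $J(\fW_\nu)$ is the sum of its components in the pairs of blocks $(\nu_1,\nu_2)$ with $\nu_1+\nu_2=\nu$, and $\cZ$ acts on such a component through $\Delta_{\nu_1,\nu_2}$. Indeed, this holds over $\Kb$ by \cite[\S2]{BD}, and $J(\fW_\nu)$ is $\ell$-torsion free because $J$ is exact. Since $z$ vanishes on induced points, it kills $J(\fW_\nu)\otimes k$ and its quotient $J(U)$. So all proper Jacquet modules of $zU$ are zero.

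We have $(zU/\fm zU)^{(t)}=z\cR/\fm z\cR\neq0$. Thus $zU/\fm zU$ is a nonzero cyclic $k[G]$-module, and has an irreducible quotient $\pi$. This $\pi$ is cuspidal, and $\cZ$ acts on it through $\cR/\fm$. Every irreducible cuspidal $k$-representation of $G$ is the reduction of an integral irreducible cuspidal $\Kb$-representation \cite[III.5.10]{Vi}. So $\fm$ is a specialization of an irreducible $\Kb$-point of $\cZ$. By Lemma \ref{retraction} some element of $\cZ^{\cusp}$ is nonzero at that point. The point, and hence $\fm$, lies in the support of $\cZ^{\cusp}$. By Nakayama's lemma $\fm$ is in the support of $C$.
\end{proof}

The ring $\cR$ is of finite type over $k$, and $C$ has finite support. Lemma \ref{support} therefore shows that $z\cR$ has finite length. Choose $\fm$ in its support. Both $z\cR$ and $C$ contain nonzero elements killed by $\fm$, so $z\cR\cap C\neq0$ by Lemma \ref{socle}. This intersection is graded. It thus contains a nonzero multiple of $z$ by a homogeneous element of $\cR$. Lift the latter to a homogeneous $y\in\cZ$. The graded pieces of $\cZ\otimes k$ and of $\cZ^{\cusp}\otimes k$ map isomorphically onto those of $\cR$ and of $C$, so $y$ satisfies \eqref{goal}. This settles the case $M=k$.

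Now let $M$ be arbitrary, and suppose that $z$ is killed by a power of $\ell$. After multiplying by a power of $\ell$ we may assume that $z\neq0$ and $\ell z=0$. The source and targets of the maps $\Delta_{\nu_1,\nu_2}$ are flat. Hence $z$ lies in $M[\ell]\otimes\cZ$ and vanishes on induced points as an element of that module. In a $k$-basis of $M[\ell]$, it has finitely many nonzero coordinates in $\cZ\otimes k$, each homogeneous and vanishing on induced points. Whenever a coordinate lies outside the ideal $\cZ^{\cusp}\otimes k$, multiply $z$ by the element $y$ that the case $M=k$ provides for that coordinate. The product is still nonzero, and after finitely many steps we obtain \eqref{goal}.

Finally, suppose that $z$ is not torsion. In a $\cK$-basis of $M\otimes\cK$, the coordinates of $z$ are elements of $\cZ\otimes\cK$ that vanish at all reducible $\Kb$-points. So the image of $z$ in $M\otimes(\cZ/\cZ^{\cusp})$ is torsion, and \eqref{goal} holds with $y$ a power of $\ell$. This proves Theorem \ref{vanishing}.\qed

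\section{Necessity of the hypotheses}\label{necessity}

Let $\nu=s\eta$ be a cuspidal block, with $f=f(\eta)$, and let $\xi:D_\nu\to\cO$ be a cuspidal point. Let $\rho$ be the $\cO$-point of $\nu$ for which $\sigma$ is diagonal with the eigenvalues prescribed by $\xi$ and $\Fr$ is a cyclic permutation matrix. Its dual $\rho^\vee$ is an $\cO$-point of $s\eta^\vee$; to describe points of this block and its multiples we use the dual of the chosen extension of $\eta$. For $c\in\cO^\times$ put
$$x_c=\rho^\vee(c)\oplus\rho^\vee(c^{-1}).$$
The characteristic polynomial of $\Fr$ at $x_c$ is
\begin{equation}\label{charpoly}
(T^s-c^{fs})(T^s-c^{-fs}).
\end{equation}

\begin{lemma}\label{pair}
Let $c,c'\in\cO^\times$.
\begin{enumerate}
\item If a $\Kb$-point $\tau$ contains no unramified twist of $\rho$, then $\gamma(x_c\otimes\tau,X)=\gamma(x_{c'}\otimes\tau,X)$.
\item If $\eta$ has multiplicity less than $s$ in a block $\mu$, then $\Gamma(x_c,u_\mu)=\Gamma(x_{c'},u_\mu)$.
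\item Each coefficient of $\Gamma(x_c,u_\nu)-\Gamma(x_{c'},u_\nu)$ has the form $\delta Y^i$, where $\delta\in\cO\otimes D_\nu$ is killed by the kernel of $\xi:\cO\otimes D_\nu\to\cO$. In particular, the image of $\delta$ in $k\otimes D_\nu$ lies in the socle.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $(\rho^\vee\otimes\tau)^{I_F}=0$, so $\gamma(\rho^\vee\otimes\tau,X)$ is a monomial by \eqref{shape}. Hence $\gamma(\rho^\vee\otimes\tau,cX)\,\gamma(\rho^\vee\otimes\tau,c^{-1}X)$ does not depend on $c$. Part (2) follows by evaluating at $\Kb$-points. In (3), the coefficient is homogeneous and vanishes at all $\Kb$-points of $\cZ_\nu$ except those above $\xi$. It therefore lies in $\cO\otimes\cZ_\nu^{\cusp}$. By Lemma \ref{retraction} it equals $\delta Y^i$, where $\delta$ vanishes at every point of $D_\nu$ other than $\xi$. The kernel of $\xi$ then kills $\delta$, and it maps onto the maximal ideal of $k\otimes D_\nu$.
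\end{proof}

\subsection{General coefficient rings}

Say that a block is \emph{allowed} for $\nu=s\eta$ if it equals $\nu$ or contains $\eta$ with multiplicity less than $s$.

\begin{proposition}\label{counter}
Suppose that condition (1) of Theorem \ref{main} fails. Then there are a cuspidal pair $(f,s)$ with $fs\leq m$ and a ring $\cO$ with the following property. For every $\eta$ with $f(\eta)=f$, there are two $(A\otimes\cO)$-points of the block $2s\eta^\vee$ that have different characteristic polynomials of $\Fr$, and have the same factors $\Gamma$ against all $B$-points lying in blocks allowed for $s\eta$.
\end{proposition}

\begin{proof}
Let $I\subset A\otimes D_{f,s}$ be a nonzero kernel in condition (1). Equality of gamma factors can be tested on each connected component $B'$ of $B$. On $B'$ a point $y$ lies in a single block. If this block is $\nu=s\eta$, then $y|_{D_\nu}$ lifts to a homomorphism $\phi:D_\nu\to B$.

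\emph{Case 1: $I$ has nonzero $\ell$-torsion.} Let $\delta_0\in D_{f,s}$ lift a generator of the socle of $k\otimes D_{f,s}$. The nonzero submodule $I[\ell]$ of $A[\ell]\otimes D_{f,s}$ contains a nonzero element killed by the maximal ideal of $D_{f,s}$. By Lemma \ref{D} this element is $\alpha\otimes\delta_0$, where $\alpha\neq0$ and $\ell\alpha=0$.

Let $b$ be an indeterminate. Let $w_b$ be the $\Lambda[b]$-point of $2s\eta^\vee$ with $\sigma=1$ and with $\Fr$ the companion matrix of $T^{2s}+bT^s+1$. For an allowed block $\mu$, write a coefficient of $\Gamma(w_b,u_\mu)-\Gamma(w_0,u_\mu)$ as $b\,z(b)$, with $z(b)\in\cZ_\mu[b]$. Fix a cuspidal point $\xi$ of $D_\nu$. By \eqref{charpoly}, every specialization of $w_b$ at an element of $k$ is the reduction of some $x_c$. Lemma \ref{pair} then shows that the values of $z(b)$ on $k^\times$ are zero if $\mu\neq\nu$, and lie in $\delta_0(\cZ_\nu\otimes k)$ if $\mu=\nu$. As $k$ is infinite, $z(b)$ lies in the ideal $(\ell)$, respectively $(\ell,\delta_0)$.

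Now put $b=\alpha$. The coefficients of $\Gamma(w_\alpha,u_\mu)-\Gamma(w_0,u_\mu)$ are zero if $\mu\neq\nu$, and are multiples of $\alpha\otimes\delta_0$ if $\mu=\nu$. Since $\alpha\otimes\phi(\delta_0)=0$ for every $\phi$, the $A$-points $w_\alpha$ and $w_0$ have the required property.

\emph{Case 2: $I$ is $\ell$-torsion free.} Then $I\otimes\cK\neq0$, and so $A\otimes\cK\neq0$. We claim that no $g\in B$ with $g^{\ell^a}=1$ becomes a primitive $\ell^a$-th root of unity under a homomorphism $h$ from $B$ to a field $L$ of characteristic zero. Suppose otherwise. By Lemma \ref{D}, the algebra $D_{f,s}\otimes L$ is split, and each of its points is a polynomial $\prod_i(T-h(g)^{j_i})$, where the multiset of the $j_i\in\ZZ/\ell^a\ZZ$ is stable under multiplication by $Q$. The polynomial $\prod_i(T-g^{j_i})$ defines a homomorphism $\phi:D_{f,s}\to B$ that lifts this point. Finitely many $\phi$ thus give an injection $D_{f,s}\otimes\cK\to\prod B\otimes\cK$. Tensoring over $\cK$ with $A\otimes\cK$ yields $I\otimes\cK=0$, a contradiction.

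Replace $(f,s)$ by a pair $(f,1)$ with $f\leq m$ and $\ell^a\mid q^f-1$. Then $D_\nu=\Lambda[g]/(g^{\ell^a}-1)$. Let $\xi$ send $g$ to a primitive $\ell^a$-th root of unity $\zeta\in\cO$. Choose $j\geq1$ such that $\ell^j$ kills the $\ell$-power torsion of the Noetherian ring $\cO\otimes B$, and let $c=1+\ell^j$. We compare $x_c$ with $x_1$. Their polynomials \eqref{charpoly} remain distinct over $A\otimes\cO$, as $A\otimes\cK\neq0$.

By Lemma \ref{pair}(2) we need only consider a $B'$-point $y$ of $\nu$. Since $c\equiv1$ modulo $\ell^j$, a coefficient of $\Gamma(x_c,u_\nu)-\Gamma(x_1,u_\nu)$ can be written $\ell^jz$ with $z\in\cO\otimes\cZ_\nu$. Lemma \ref{pair}(3) gives $(g-\zeta)z=0$. By the claim, $y(g)-\zeta$ is a unit in $\cO\otimes B'\otimes\cK$. So the image of $z$ in $\cO\otimes B'$ is torsion, and that of $\ell^jz$ is zero. Thus $\Gamma(x_c,y)=\Gamma(x_1,y)$, and this persists after base change to $A\otimes\cO$.
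\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose (1) fails, and let $(f,s)$ be as in Proposition \ref{counter}. By Lemma \ref{existence} we may choose $\eta$ with $f(\eta)=d(\eta)=f$. Every block of rank at most $fs$ is then allowed. So (3) fails for $n'=2fs$.

Next choose $\eta$ with $f(\eta)=f$ and with $d=d(\eta)$ the largest multiple of $f$ such that $ds\leq m$. Then $2ds>m$. The integers $s'$ for which $(f,s')$ is cuspidal are totally ordered by divisibility. So a cuspidal block $s'\eta$ with $s'>s$ has rank greater than $m$, and all cuspidal blocks of rank at most $m$ are allowed. Add $\mathbf 1^{n-2ds}$ to the two points of Proposition \ref{counter}. Their gamma factors still agree. They remain distinct, because their characteristic polynomials are multiplied by the same monic polynomial. So (2) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allA}]
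Each projection $B_m\to D_{f,s}$ has a $\Lambda$-algebra section. The first assertion is Theorem \ref{converse}, with $\Phi_\nu$ consisting of one such section.

An embedding $D_{f,s}\to B$ with flat cokernel stays injective after tensoring with any $A$. Conversely, suppose condition (1) holds for $A=k$. Every nonzero ideal of $D_{f,s}\otimes k$ contains the socle, so a single $\phi$ is injective modulo $\ell$. As $D_{f,s}$ is finite free and $B$ is flat, this $\phi$ is injective with $\ell$-torsion free cokernel.

Suppose finally that $m<e_q\ell$, and put $H=\Lambda[g]/(g^{\ell^a}-1)$. For $j\leq m$, the $\ell$-part of $q^j-1$ is $1$ or $\ell^a$. So each $D_{f,1}$ with $f\leq m$ is $\Lambda$ or $H$, and $H$ occurs. Let $(f,s)$ be cuspidal with $s>1$ and $fs\leq m$. The bound on $m$ forces $s$ to be the order of $Q$ modulo $\ell$. The $Q$-orbits in $\mu_{\ell^a}\setminus\{1\}$ then have length $s$, and $D_{f,s}$ has rank $1+(\ell^a-1)/s$. The polynomial $\prod_{i<s}(T-g^{Q^i})$ maps $D_{f,s}$ to the invariants of $g\mapsto g^Q$ in $H$. This map is onto, since $1$ and the power sums of the $g^{Q^i}$ span the invariants. By comparing ranks it is an isomorphism. The invariants are a direct summand of $H$, which proves the last assertion.
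\end{proof}

\subsection{Twists in characteristic zero}

\begin{proof}[Proof of Theorem \ref{charzero}(2)]
There are $j\leq m$ and $\alpha\neq0$ in $A$ with $(q^j-1)\alpha=0$. A polynomial $P(X)$ of degree $n$, with $P(0)=1$ and unit leading coefficient $(-1)^n\delta$, defines an unramified point $w_P$: take $\eta$ trivial, $\sigma=1$, and $\Fr^{-1}$ the companion matrix with $\det(1-X\Fr^{-1})=P(X)$. Let $\tau$ be any $\cO$-point. Enlarging $\cO$, we may assume that it contains the units $\beta$ attached to $\tau$ in \eqref{shape}. Then
$$\Gamma(w_P,\tau,X)=\epsilon(\tau)^n\,\delta^{\kappa(\tau)}X^{n\kappa(\tau)}\prod_\beta\frac{P(\beta X)}{P(q\beta X)},$$
as one checks at $\Kb$-points for the universal $P$. For $b\in\{0,\alpha\}$ put
$$P_b(X)=(1+bX^j+X^{2j})(1-X)^{n-2j}.$$
These polynomials are distinct and have the same leading coefficient. Since $q^j\alpha=\alpha$, they satisfy $P_\alpha(X)P_0(qX)=P_0(X)P_\alpha(qX)$. So $w_{P_\alpha}\neq w_{P_0}$, while $\Gamma(w_{P_\alpha},\tau)=\Gamma(w_{P_0},\tau)$ for every $\tau$.
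\end{proof}

\begin{proof}[Proof of Theorem \ref{charzero}(3)]
Choose $f\leq m$ with $\ell^a\mid q^f-1$, and let $d$ be the largest multiple of $f$ with $d\leq m$. Then $2d>m$. Take $\eta$ with $f(\eta)=f$ and $d(\eta)=d$. Let $s=1$, let $\zeta$ be a primitive $\ell^a$-th root of unity, and let $\rho_\zeta$ and $x_c$ be the points over $\cO=\Lambda[\zeta]$ attached to the cuspidal point $\zeta$. Fix $c\in\Lambda^\times$ of infinite order. The points $x_c\oplus\mathbf 1^{n-2d}$ and $x_1\oplus\mathbf 1^{n-2d}$ are distinct.

Let $\tau$ be an $\cO_{\cK'}$-point of rank at most $m$, and let $\zeta'$ be any primitive $\ell^a$-th root of unity. Some element of $\Gal(\Kb/\cK')$ sends $\zeta'$ to a different root $\zeta''$. If $\tau$ contained an unramified twist of $\rho_{\zeta'}$, it would contain one of $\rho_{\zeta''}$ too. These would be nonisomorphic constituents of dimension $d$, which is impossible. By Lemma \ref{pair}(1), $\Gamma(x_c,\tau)$ and $\Gamma(x_1,\tau)$ agree under every embedding $\cO\to\Kb$. They therefore agree over $\cO\otimes\cO_{\cK'}$.
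\end{proof}

\section{A Descent Theorem}\label{descentsection}

We now prove Theorem \ref{descent}. Let $\cZ$ be a finite product of blocks of $\cZ_n$ through which $f_V$ factors, and let $u:\cZ_n\to\cZ$ be the projection. For each cuspidal block $\nu$ of rank at most $m$, write the coefficients of both expansions of $\Gamma(u,r_\nu)$ in a $\Lambda$-basis of $D_\nu$. Let $\cZ'\subset\cZ$ be the $\Lambda$-subalgebra generated by the resulting coordinates and by the image of the center of $G_n$. The hypothesis of Theorem \ref{descent} gives $f_V(\cZ')\subset A'$, so it suffices to prove that $\cZ'=\cZ$. To apply Theorem \ref{LMthm}(2) we must first show that $\cZ$ is finite over $\cZ'$.

\begin{lemma}\label{valuative}
Let $x:\cZ\to L$ be a homomorphism to a field, and let $O_L$ be a valuation ring of $L$ of finite rank. If $x(\cZ')\subset O_L$, then $x(\cZ)\subset O_L$.
\end{lemma}

\begin{proof}
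Suppose first that the rank is one. We may take $L$ algebraically closed, with absolute value $|\cdot|$. By the description of $L$-points in \S\ref{center}, we can write $x=\bigoplus_ix_i(c_i)$, where $c_i\in L^\times$ and $x_i$ is an $O_L$-point of some rank $n_i$. Indeed, after an unramified twist, an irreducible pair is given by a permutation matrix and a diagonal matrix of roots of unity. Group the terms as $x=x_>\oplus x_=\oplus x_<$, according as $|c_i|$ is greater than, equal to, or less than $1$. Since $x(\varpi)\in O_L^\times$, we have $\prod|c_i|^{n_i}=1$. Assume that $x(\cZ)\not\subset O_L$. Then both $x_>$ and $x_<$ have positive rank.

Let $\nu$ be a cuspidal block of rank at most $m$. We view gamma factors against $r_\nu$ as rational functions with values in the finite dimensional $L$-algebra $L\otimes D_\nu$. An element of $S\subset(O_L\otimes D_\nu)[X^{\pm1}]$ divides its norm to $O_L[X^{\pm1}]$, whose extreme coefficients are units. So the poles of $\Gamma(x_i(c_i),r_\nu)^{\pm1}$ in $L^\times$ lie on the circle $|X|=|c_i|^{-1}$. On the other hand, both expansions of $\Gamma(x,r_\nu)$ have bounded coefficients, so its poles in $L^\times$ lie on $|X|=1$. Consider the identity
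$$\Gamma(x_>,r_\nu)=\Gamma(x,r_\nu)\,\Gamma(x_=\oplus x_<,r_\nu)^{-1}.$$
The left side has no pole in $L^\times$ with $|X|\geq1$, and the right side has none with $|X|<1$. So $\Gamma(x_>,r_\nu)$ is a Laurent polynomial. By Proposition \ref{Gamma}(4) it is a monomial. The same argument applies to $x_<$.

One of $x_>$ and $x_<$, say $x_0$, has rank $n_0\leq m$. By Proposition \ref{Gamma}(3), the factors $\Gamma(x_0(c)\oplus x_0(c^{-1}),r_\nu)$ do not depend on $c\in L^\times$. Theorem \ref{converse}, in rank $2n_0$ and with $\Phi_\nu=\{\mathrm{id}\}$, shows that the point $x_0(c)\oplus x_0(c^{-1})$ does not depend on $c$ either. This is false, since the eigenvalues of $\Fr$ vary with $c$. The lemma follows in rank one.

In general we use induction on the rank, the case of rank zero being trivial. Let $\fq$ be the prime of height one in $O_L$. The rank one case gives $x(\cZ)\subset(O_L)_\fq$. The maximal ideal of $(O_L)_\fq$ is $\fq$ itself. We conclude by applying the induction hypothesis to the reduction of $x$ modulo $\fq$ and the valuation ring $O_L/\fq$.
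\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Let $\fp$ be a minimal prime of $\cZ$. The field $\Frac(\cZ/\fp)$ has finite transcendence degree over $\cK$, so its valuation rings that contain $\Lambda$ have finite rank. By Lemma \ref{valuative}, $\cZ/\fp$ lies in every valuation ring that contains the image of $\cZ'$. It is therefore integral over $\cZ'$. The reduced ring $\cZ$ embeds in the finite product of the $\cZ/\fp$, so it is integral over $\cZ'$. Being of finite type over $\Lambda$, it is finite over $\cZ'$.

Proposition \ref{reduction}, with $\Phi_\nu=\{\mathrm{id}\}$, shows that $\Gamma(u,u_\nu)$ has coefficients in $\cZ'\otimes\cZ_\nu$ for every block $\nu$ of rank at most $m$. Applying Theorem \ref{LMthm}(2) to the universal co-Whittaker module over $\cZ$, we obtain $\cZ=\cZ'$.
\end{proof}

\end{document}
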